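# Quantum cohomology of folded ADE resolutions from associativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma computed the untwisted equivariant quantum product of an ADE surface resolution divided by a Dynkin symmetry. We give a short proof from the associativity equation. The only positive-degree invariant evaluated directly is that of a single $(-2)$-curve in degree one, whose moduli space is a point. The Bryan–Gholampour formula and the multiple-cover factor $1/d^3$ are derived along the way.

## 1. Statement and previous work

Let $G\subset SL_2(\mathbb C)$ be a nontrivial finite subgroup and $Z\to\mathbb C^2/G$ the minimal resolution. Its exceptional curves $E_i$ correspond to the simple roots $\alpha_i$ of an ADE root system $R\subset\mathfrak h$, with $E_i\cdot E_j=-\langle\alpha_i,\alpha_j\rangle$. The scalar torus $\mathbb C^\times$ acts on $\mathbb C^2$ with tangent weights $\nu,\nu$, and hence acts on $Z$. As in [BG, Ma], we embed $\mathfrak h$ in equivariant cohomology by sending $\alpha_i$ to the equivariant class $[E_i]$.

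Let $(R,\Phi)$ be one of
$$(A_{2n-1},\mathbb Z_2)\ (n\ge2),\qquad (D_{m+1},\mathbb Z_2)\ (m\ge 3),\qquad (E_6,\mathbb Z_2),\qquad (D_4,\mathbb Z_3),$$
where $\Phi$ acts by diagram symmetries. Then $\Phi$ acts on $Z$, commuting with $\mathbb C^\times$ and permuting the $E_i$ accordingly [S]. Put $\mathcal X=[Z/\Phi]$, so that $H^2(\mathcal X)=\mathfrak h^\Phi$. Write
$$\bar\alpha=\frac1{|\Phi|}\sum_{g\in\Phi}g\alpha,\qquad R^{\mathrm{ave},+}=\{\bar\alpha:\alpha\in R^+\},\qquad \lambda^\vee=\frac{2\lambda}{\langle\lambda,\lambda\rangle}.$$

**Theorem A** ([Ma, Theorem 1.1]). *For $a,b,\tau\in\mathfrak h^\Phi$, the equivariant orbifold quantum product of $\mathcal X$ is*
$$a\star_\tau b=-\nu^2|G|\langle a,b\rangle+\nu\sum_{\lambda\in R^{\mathrm{ave},+}}\langle\lambda,a\rangle\langle\lambda,b\rangle\,\frac{1+e^{-\langle\lambda,\tau\rangle}}{1-e^{-\langle\lambda,\tau\rangle}}\,\lambda^\vee .$$
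*In particular, it has no component in the twisted sectors.*

This is an identity of power series in the $e^{-\langle\alpha_i,\tau\rangle}$, convergent when all of these have modulus less than one. We first prove the unfolded statement, in which $q^\beta=e^{-\langle\beta,\tau\rangle}$.

**Theorem B** ([BG, Theorem 1]). *For every ADE type and $a,b,\tau\in\mathfrak h$, the equivariant quantum product of $Z$ is*
$$a\star_\tau b=-\nu^2|G|\langle a,b\rangle+\nu\sum_{\alpha\in R^+}\langle\alpha,a\rangle\langle\alpha,b\rangle\,\frac{1+q^\alpha}{1-q^\alpha}\,\alpha .$$

### Previous proofs

Bryan and Gholampour prove Theorem B by the method of Bryan–Katz–Leung. They use the simultaneous resolution of the singularity to embed $Z$ in a Calabi–Yau threefold, and compare virtual classes. They then deform the threefold until it contains one $(-1,-1)$-curve for each positive root, and apply the Aspinwall–Morrison formula. Maulik [Mau] treats all genera using virtual localisation and deformation.

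Ma proves Theorem A by making the threefold argument $\Phi$-equivariant. This needs Grothendieck's resolution over a Slodowy slice, an analysis of the group action on two threefolds, and the orbifold multiple-cover formula of Johnson–Pandharipande–Tseng. The degree-zero invariants are taken from [BG].

A shorter route can be assembled from the literature. The untwisted genus-zero theory of a global quotient is known to be the invariant part of the theory upstairs; see the discussion around Lemma 6.19 of [CKK]. With the root-folding identity [BG, Lemma 9], this reduces Theorem A to Theorem B. That route still depends on the whole threefold argument and on the Aspinwall–Morrison formula.

### What is new

The new contribution is the proof in §§2–4, which replaces that geometry by one recursion. Unique factorisation in $\mathbb Q[t_1,t_2]$ solves the recursion in type $A_2$ and forces the factor $1/d^3$. Summing over $A_2$ subsystems and inducting on height gives all types. We use no simultaneous resolution, threefold, deformation invariance, localisation graph sum or previously known multiple-cover formula. The two known reduction steps are proved in §5, so no computation from [BG] or [Ma] is assumed.

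We assume standard facts about root systems and Kleinian resolutions. From Gromov–Witten theory we assume the definitions [AGV], the unit and divisor axioms, and the fact that the equivariant quantum product is commutative, associative and compatible with the Poincaré pairing. For noncompact targets with compact fixed locus, see [BGr, §1.4].

Some of the ideas have precedents. Reconstruction from associativity goes back to Kontsevich–Manin [KM]. Checking associativity plane by plane is familiar from Veselov's $\vee$-systems [V]. Divisibility by $t_1+t_2$ is central in [Mau], where it has a geometric proof. Lemma 1 streamlines the reflection argument of [BG, Proposition 10].

## 2. The cup product

In §§2–4, $R$ is any ADE system. The torus $T$ is either the scalar torus or, when $G$ is cyclic and diagonal, the full diagonal torus. Let $t_1,t_2$ be its weights on $\mathbb C^2$ and put $\hbar=t_1+t_2$. Thus $\hbar=2\nu$ for the scalar torus. The bundle $\det TZ$ is trivial of weight $\hbar$, so the two tangent weights at any fixed point add up to $\hbar$.

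The classes $1$ and $\alpha_i$ form a basis of localised equivariant cohomology. For $a,b\in\mathfrak h$, the Poincaré pairing is
$$(1,1)=\frac1{|G|t_1t_2},\qquad (1,a)=0,\qquad (a,b)=-\langle a,b\rangle. \tag{1}$$
The first formula holds because $Z$ and $\mathbb C^2$ map properly to $\mathbb C^2/G$ with degrees $1$ and $|G|$. The other two are integrals over the compact curves $E_i$.

We need one integral on $\mathbb P^1$. Let $p\in E_i$ be a fixed point and $w$ the weight of $T_pE_i$. A second fixed point $p'\in E_i$ has tangent weight $-w$. If $u\in H^2_T(Z)$ has degree $m$ on $E_i$, then $u|_{E_i}=u|_p+m[p']$. Hence
$$\int_{E_i}u^2=2m\,u|_p-m^2w. \tag{2}$$
The class $\alpha_i$ has $m=-2$ and $\alpha_i|_p=\hbar-w$. So (2) gives
$$\int_{E_i}\alpha_i^2=-4\hbar,\qquad \int_{E_i}v^2=0\quad\text{if }\langle v,\alpha_i\rangle=0. \tag{3}$$

**Lemma 1.** *For the scalar torus and $a,b,c\in\mathfrak h$,*
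$$\int_Z abc=-\nu\sum_{\alpha\in R^+}\langle\alpha,a\rangle\langle\alpha,b\rangle\langle\alpha,c\rangle .$$

*Proof.* It suffices to compare the cubics $F(x)=\int_Zx^3$ and $F_R(x)=-\nu\sum_{\alpha\in R^+}\langle\alpha,x\rangle^3$. Let $s_i$ be a simple reflection and write $x=v+t\alpha_i$ with $v\perp\alpha_i$. By (3),
$$F(x)-F(s_ix)=6t\int_{E_i}v^2+2t^3\int_{E_i}\alpha_i^2=-16\nu t^3 .$$
Since $s_i$ permutes $R^+\setminus\{\alpha_i\}$, we also have $F_R(x)-F_R(s_ix)=-2\nu(2t)^3$. So $F-F_R$ is Weyl invariant.

Let $w_0$ be the longest Weyl group element. The diagram symmetry $-w_0$ is induced by an automorphism of $Z$ commuting with scalars. In type $A$ this is the exchange of coordinates. In types $D_{\mathrm{odd}}$ and $E_6$ it is the generator of $\Phi$, and otherwise it is the identity. Hence both cubics are invariant under $-w_0$. Their difference is therefore invariant under $-1$. Being a cubic, it vanishes. ∎

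## 3. The recursion

Below, $\beta,\gamma,\delta$ denote nonzero effective classes. For $\beta=\sum d_i\alpha_i$, the *height* is $\sum d_i$ and the *support* is the subdiagram on the vertices with $d_i>0$.

Every compact curve in $Z$ is exceptional, so a stable map of class $\beta$ has image $\bigcup_{d_i>0}E_i$. Thus $\overline M_{0,0}(Z,\beta)$ is proper, and it is empty if the support is disconnected. Its virtual dimension is $-1$, so
$$N_\beta=\int_{[\overline M_{0,0}(Z,\beta)]^{\mathrm{vir}}}1\ \in H^2_T(\mathrm{pt};\mathbb Q)$$
is a **linear form** in the weights. Restricting to a subtorus specialises this form. The unit and divisor axioms give
$$a\star b=ab+\sum_\beta N_\beta\,\langle a,\beta\rangle\langle b,\beta\rangle\,q^\beta\,\beta\qquad(a,b\in\mathfrak h). \tag{4}$$

**Lemma 2.** *If $v\in\mathfrak h$ and $\langle v,\beta\rangle=0$, then, summing over ordered pairs,*
$$N_\beta\int_\beta v^2=\frac12\sum_{\gamma+\delta=\beta}\langle\gamma,\delta\rangle\langle\gamma,v\rangle^2N_\gamma N_\delta. \tag{5}$$

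*Proof.* Choose $a\in\mathfrak h$ with $\langle a,\beta\rangle=1$. Associativity gives $(a\star a,v\star v)=(a\star v,a\star v)$. Take the coefficient of $q^\beta$, using (1), (4) and $\langle\delta,v\rangle=-\langle\gamma,v\rangle$:
$$N_\beta\int_\beta v^2=\sum_{\gamma+\delta=\beta}\langle\gamma,\delta\rangle\langle\gamma,v\rangle^2\Big(\langle a,\gamma\rangle^2+\langle a,\gamma\rangle\langle a,\delta\rangle\Big)N_\gamma N_\delta .$$
The large bracket equals $\langle a,\gamma\rangle$. Symmetrising in $\gamma$ and $\delta$ replaces it by $\frac12$. ∎

Each edge $ij$ of the support of $\beta$ gives a convenient $v\perp\beta$. Define the *edge vector* by
$$\langle v,\alpha_i\rangle=d_j,\qquad \langle v,\alpha_j\rangle=-d_i,\qquad \langle v,\alpha_k\rangle=0\quad(k\ne i,j).$$
Let $w,w'$ be the tangent weights of $E_i,E_j$ at $p=E_i\cap E_j$. Apply (2) to both curves at $p$, and (3) to the other curves. The terms containing $v|_p$ cancel, leaving
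$$\int_\beta v^2=-d_id_j\,(d_jw+d_iw'),\qquad w+w'=\hbar. \tag{6}$$

## 4. Solving the recursion

Put $n_\beta=1/d^3$ if $\beta$ is $d$ times a positive root, and $n_\beta=0$ otherwise. Our goal is $N_\beta=\hbar n_\beta$.

**Lemma 3.**

(a) *There are rational numbers $k_d$, independent of $Z$, $T$ and $i$, such that $N_{d\alpha_i}=\hbar k_d/d^3$. Moreover $k_1=1$.*

(b) *In type $A$, $N_\beta=0$ if the support of $\beta$ has an edge $ij$ with $d_i\neq d_j$.*

(c) *In type $A_2$, $N_\beta=\hbar n_\beta$ for all $\beta$. In particular, $k_d=1$ for all $d$.*

*Proof.* (a) The normal bundle $L$ of $E_i\cong\mathbb P^1$ is $K_{\mathbb P^1}$ twisted by the weight $\hbar$. It is negative, so the moduli space is $\overline M_{0,0}(\mathbb P^1,d)$, and the obstruction bundle has fibre $H^1(C,f^*L)$. The torus acts on these data through $PGL_2\times\mathbb C^\times$, where the second factor scales $L$. The integral therefore comes from a universal element of $H^2_{PGL_2\times\mathbb C^\times}(\mathrm{pt};\mathbb Q)=\mathbb Q\hbar$. For $d=1$ the moduli space is a point, and $H^1(\mathbb P^1,L)$ is a line of weight $\hbar$.

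For (b) and (c) it suffices to treat the two-dimensional torus.

(b) We show by induction on height that $N_\beta\in\mathbb Q\hbar$. If the support has no edge, this follows from (a) or from emptiness of the moduli space. Otherwise, for any edge $ij$ of the support, (5), (6) and induction give
$$(d_jw+d_iw')\,N_\beta\in\mathbb Q\,\hbar^2 .$$
Here $w,w'$ are linearly independent, being the tangent weights at a fixed point of a toric surface. By unique factorisation, either $N_\beta=0$ or both linear factors are multiples of $\hbar=w+w'$. This completes the induction, and the second alternative forces $d_i=d_j$.

(c) By (b), only multiples of $\alpha_1$, $\alpha_2$ and $\theta=\alpha_1+\alpha_2$ can have nonzero invariants. Write $N_{d\theta}=\hbar\, l_d/d^3$. For each $d\geq1$ we apply (5), with the edge vector, to two classes.

- For $\beta=d\theta$, only the pair $\{d\alpha_1,d\alpha_2\}$ contributes. We get $l_d=k_d^2$.
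- For $\beta=(d+1)\alpha_1+\alpha_2$, the left side vanishes by (b). Only the pairs $\{(d+1)\alpha_1,\alpha_2\}$ and $\{d\alpha_1,\theta\}$ contribute. We get $0=-k_{d+1}k_1+k_dl_1$.

Since $k_1=1$, all $k_d$ and $l_d$ equal $1$. ∎

From now on $T$ is the scalar torus.

**Lemma 4.** *In every type, (5) holds with each $N_\gamma$ replaced by $\hbar n_\gamma$.*

*Proof.* By Lemma 1, the assertion is that for $v\perp\beta$,
$$n_\beta\sum_{\alpha\in R^+}\langle\alpha,\beta\rangle\langle\alpha,v\rangle^2+\sum_{\gamma+\delta=\beta}\langle\gamma,\delta\rangle\langle\gamma,v\rangle^2n_\gamma n_\delta=0. \tag{7}$$
For $A_2$ this holds by Lemmas 2 and 3(c).

In general, each nonzero term involves two positive roots. In the first sum they are $\alpha$ and the root along $\beta$. In the second they are the roots along $\gamma$ and $\delta$. The two roots are not orthogonal, and they are distinct because $v\perp\beta$. So they span a plane $P$ containing $\beta$, and $R\cap P$ has type $A_2$.

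Group the terms by $P$. Those belonging to one plane form the left side of (7) for $R\cap P$, with positive roots $R^+\cap P$ and with $v$ replaced by its orthogonal projection to $P$. They sum to zero. ∎

**Proposition 5.** *In every type, $N_\beta=\hbar n_\beta$.*

*Proof.* We induct on height. If the support is disconnected, both sides vanish, since roots have connected support. If it is a single vertex, Lemma 3 applies. If (6) is nonzero for some edge of the support, then (5) determines $N_\beta$ from lower heights, and Lemma 4 gives the result.

In the remaining case the support is connected, has an edge, and satisfies $d_jw+d_iw'=0$ on every edge. Since $w+w'=\hbar\neq0$, every edge has $d_i\ne d_j$ and $w,w'\ne0$. In particular, no curve in the support is pointwise fixed. We show that both sides vanish.

In type $A$, we have $N_\beta=0$ by Lemma 3(b). Also $n_\beta=0$, because positive roots have coefficients $0$ or $1$.

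The other types reduce to type $A$. There $-1\in G$, and $\bar G=G/\{\pm1\}$ acts symplectically on the resolution $T^*\mathbb P^1$ of $\mathbb C^2/\{\pm1\}$. The minimal resolution of $Y=T^*\mathbb P^1/\bar G$ is crepant over $\mathbb C^2/G$, so it is $Z$. The curve coming from the zero section is pointwise fixed by $T$. Hence the support of $\beta$ lies over a single singular point of $Y$.

This point is the image of some $x\in\mathbb P^1$ with cyclic stabiliser $H\subset\bar G$. Choose an affine coordinate centred at $x$ in which $H$ acts by rotations. On $T^*\mathbb A^1=\mathbb C^2$, both $H$ and $T$ act diagonally. The $T$-equivariant map $\mathbb C^2/H\to Y$ is étale at the origin. It therefore identifies the formal neighbourhoods of the exceptional chains in the two minimal resolutions, and so identifies the stable maps of class $\beta$ and their obstruction theories. The type $A$ case now gives $N_\beta=0=n_\beta$. ∎

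*Proof of Theorem B.* By (1) and Lemma 1,
$$ab=-\nu^2|G|\langle a,b\rangle+\nu\sum_{\alpha\in R^+}\langle\alpha,a\rangle\langle\alpha,b\rangle\,\alpha .$$
By (4) and Proposition 5, the class $d\alpha$ adds $2\nu\langle\alpha,a\rangle\langle\alpha,b\rangle q^{d\alpha}\alpha$, and no other class contributes. Finally, $1+2\sum_{d\ge1}q^{d\alpha}=(1+q^\alpha)/(1-q^\alpha)$. ∎

## 5. Folding

**Lemma 6.** *For $a,b,\tau\in\mathfrak h^\Phi$, the product $a\star_\tau b$ on $\mathcal X$ lies in the untwisted sector and equals the product on $Z$.*

*Proof.* Let $\mathcal C\to\mathcal X$ be a genus-zero twisted stable map whose markings, except possibly the last, are untwisted. Pulling back $Z\to\mathcal X$ gives a $\Phi$-torsor on $\mathcal C$. By representability, its monodromy around every stacky point is nontrivial. Since $\mathbb A^1$ is simply connected, no component of $\mathcal C$ has exactly one stacky point.

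If there were stacky nodes, they would be the edges of a subforest of the dual tree with at least two leaves. A leaf not carrying the last marking would have exactly one stacky point. So there are no stacky nodes, and then the last marking is not stacky either. Thus $a\star_\tau b$ pairs to zero with every twisted class.

The curve $\mathcal C$ is now an ordinary tree of projective lines. It is simply connected, so the map has exactly $|\Phi|$ lifts to $Z$. These are stable because $Z\to Z/\Phi$ is finite. In a family of such curves, proper base change shows that the torsor is pulled back from a unique torsor on the base. Hence, for each degree $A$,
$$\coprod_{\bar\beta=A}\overline M_{0,n}(Z,\beta)\longrightarrow\mathcal K^{\mathrm{untw}}_{0,n}(\mathcal X,A)$$
is a $T$-equivariant $\Phi$-torsor over the stack of maps with untwisted markings. Here we allow $\beta=0$. The union is finite, since averaging preserves height.

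As $Z\to\mathcal X$ is étale, the obstruction theory and virtual class downstairs pull back to those upstairs. For $\Phi$-invariant insertions we obtain
$$\langle u_1,\dots,u_n\rangle^{\mathcal X}_{0,n,A}=\frac1{|\Phi|}\sum_{\bar\beta=A}\langle u_1,\dots,u_n\rangle^Z_{0,n,\beta}.$$
The two Poincaré pairings differ by the same factor $1/|\Phi|$, and the product on $Z$ is $\Phi$-invariant. So the products agree. ∎

**Lemma 7.** *For $\lambda\in R^{\mathrm{ave},+}$, the positive roots with average $\lambda$ add up to $\lambda^\vee$.*

*Proof.* Let $g\in\Phi$. The integer matrix $\langle\alpha_i,g\alpha_j\rangle$ has even diagonal, because no vertex is adjacent to its image. It is symmetric if $g^2=1$, and for $D_4$ it is congruent modulo $2$ to the Cartan matrix. In either case $\langle\alpha,g\alpha\rangle$ is even for every root $\alpha$. Distinct positive roots have inner product $0$ or $\pm1$, so distinct roots in one orbit are orthogonal.

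Let $\lambda=\bar\alpha$ and let $O$ be the orbit of $\alpha$. Then $\langle\lambda,\lambda\rangle=2/|O|$, so the sum of $O$ is $|O|\lambda=\lambda^\vee$.

If a root $\alpha'$ also has average $\lambda$, then $\langle\alpha',\lambda^\vee\rangle=2$. So $\langle\alpha',g\alpha\rangle>0$ for some $g$, and $\alpha'-g\alpha$ is a root or zero. It has height zero, so $\alpha'=g\alpha\in O$. ∎

*Proof of Theorem A.* By Lemma 6, the product is given by Theorem B. For $a,b,\tau\in\mathfrak h^\Phi$, the quantities $\langle\alpha,a\rangle$, $\langle\alpha,b\rangle$ and $q^\alpha$ are unchanged when $\alpha$ is replaced by $\bar\alpha$. Group the positive roots by their average and apply Lemma 7. ∎
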